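\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unconditional asymptotics for the defocusing NLS equation]{Unconditional plane wave asymptotics for the defocusing nonlinear Schr\"odinger equation with asymptotically time-periodic Dirichlet data}
\author{Claude}
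\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation on the half-line with a Dirichlet value that converges sufficiently fast to $\alpha e^{i\omega t}$, where $\omega<-3\alpha^2$. Starting from prescribed spectral data, Fromm constructed solutions which in a sector next to the boundary equal a modulated plane wave plus a correction of order $t^{-1/2}$. We prove that every solution with Schwartz class initial data has such an expansion. The data may be large, and nothing is assumed about the Neumann value or the spectral functions. We also show that the Neumann value approaches a single exponential at the rate $t^{-3/2}$, and that this rate is optimal.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 35B40, 35Q15, 37K15.}

\noindent{\small{\sc Keywords}: Nonlinear Schr\"odinger equation, Dirichlet problem, Weyl function, Riemann--Hilbert problem, long time asymptotics.}

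\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unified transform represents the solution of an integrable equation on the half-line by a Riemann--Hilbert (RH) problem \cite{FIS}, to which the steepest descent method of Deift and Zhou \cite{DZ} can be applied. This RH problem involves both the Dirichlet and the Neumann value, although only one of them can be prescribed. Asymptotic formulas obtained in this way are therefore conditional until the other one has been controlled. For the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+u_{xx}-2|u|^2u=0,\qquad x\ge0,\ t\ge0,
\end{equation}
with decaying Dirichlet data, this was done by Antonopoulou and Kamvissis \cite{AK}. A different unconditional treatment of decaying data was recently given in \cite{ACK}.

We are concerned with boundary values that do not decay, namely
\begin{equation}\label{bv}
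u(0,t)\sim\alpha e^{i\omega t},\qquad u_x(0,t)\sim ce^{i\omega t},\qquad t\to\infty.
\end{equation}
For the focusing equation, Boutet de Monvel, Its and Kotlyarov \cite{BIK} found the long time asymptotics assuming both relations in \eqref{bv}. For \eqref{nls}, Lenells \cite{L1} showed that if \eqref{bv} holds with error $O(t^{-7/2})$, then $(\alpha,\omega,c)$ lies in one of five families; see also \cite{LF}. One of them is
\begin{equation}\label{family}
\alpha>0,\qquad\omega<-3\alpha^2,\qquad c=2i\alpha\beta,\qquad\beta:=\sqrt{-\omega/4-\alpha^2/2}.
\end{equation}
For this family Fromm \cite{F} constructed solutions in the plane wave sector $0\le x/t\le c_0<4\beta-2\alpha$, for large $t$, and computed two terms of their asymptotics. His input consists of spectral functions with prescribed smoothness, decay and expansions at two branch points, and his solutions satisfy \eqref{bv} with error $O(t^{-1}\ln t)$. Fromm, Lenells and Quirchmayr \cite{FLQ} later obtained examples in the whole quarter plane by restricting step-like solutions on the line. The transition regions of these are studied in \cite{FWZ}. In these works the boundary values are an output of the construction. The results therefore do not apply to a given Dirichlet problem, even if $u(0,t)=\alpha e^{i\omega t}$ exactly.

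Here we remove the spectral hypotheses from Fromm's theorem. For all $(\alpha,\omega)$ in \eqref{family}, we show that his expansion holds for every solution of the Dirichlet problem with Schwartz class initial data, provided only that $u(0,t)$ converges to $\alpha e^{i\omega t}$ sufficiently fast. The second relation in \eqref{bv} is now a conclusion. Its error is $O(t^{-3/2})$ and in general no smaller. In particular, the rate $t^{-7/2}$ required in \cite{L1,LF} does not hold for all solutions.

The proof has four steps. First, we show that the error in the Neumann value is square integrable. For this we use the relative entropy method \cite{Da} with a rarefaction wave smoothed as in \cite{MN}. Second, we gain a weight $t$ in this integral. This step handles large data. It uses the Riccati equation of the Weyl function and a functional modelled on the strong Szeg\H o theorem for Krein systems \cite{De}. That theorem does not apply, because the time part of the Lax pair is not self-adjoint on the relevant contour. We control the defect by the Schwarz--Pick lemma. Third, we deduce pointwise decay by Volterra arguments related to Baxter's theorem \cite{De} and Simon's $A$-equation \cite{S}. Finally, we perform a $\db$ steepest descent analysis in the manner of \cite{DMM}, using the uniformizing variable as in \cite{CJ}. It is arranged so that no regularity of the reflection coefficient at the branch points is needed.

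\section{Notation}

Fix $\alpha,\omega,\beta$ as in \eqref{family}, so that $\beta>\alpha/2$. Let $E_1=-\beta-\alpha$ and $E_2=-\beta+\alpha$. We use the variables $k$ and $z$ interchangeably, where
\[
k+\beta=\tfrac\alpha2(z+z^{-1}),\qquad X=\tfrac\alpha2(z-z^{-1}),\qquad\Omega=2(k-\beta)X,
\]
and $|z|>1$ corresponds to $k\notin[E_1,E_2]$. Put $\zeta=x/t$ and $\theta=\Omega+\zeta X$. For $0\le\zeta<4\beta-2\alpha$, the only critical point of $\theta$ in $(E_2,\infty)$ is the nondegenerate minimum
\[
k_0=-\frac{4\beta+\zeta}8+\sqrt{\frac{\alpha^2}2+\Big(\frac{4\beta-\zeta}8\Big)^2}.
\]
Let $\kappa_+$ be its value at $\zeta=0$. Then $E_2<k_0\le\kappa_+<\beta$. We write $z_0=z(k_0)$, $z_+=z(\kappa_+)$ and $\lambda_+=\Omega(\kappa_+)<0$.

For $z=e^{\sigma+i\varphi}$ we have
\begin{equation}\label{imOmega}
\im\Omega=-\Big(4\beta-2\alpha\cos\varphi\,\frac{\cosh2\sigma}{\cosh\sigma}\Big)\im X.
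\end{equation}
Hence $D_1=\{\im k>0,\ \im\Omega>0\}$ lies in $\{|z|>z_+\}$. It is bounded by $[\kappa_+,\infty)$ and by a curve $\Gamma_+$, which leaves $\kappa_+$ vertically and has a vertical asymptote. The map $\lambda=\Omega(k)$ takes $D_1$ conformally onto the upper half-plane $\C_+$, and $\Gamma_+$ onto $(-\infty,\lambda_+)$. Functions on $D_1$ are regarded as functions of $\lambda$, and a prime on them denotes $\partial_\lambda$. Set
\[
\mu=|\lambda-\lambda_+|,\qquad\mu_*(\lambda)=\min_\pm|\lambda\pm\lambda_+|,\qquad b(\mu,t)=\min(t^{-1/2},t^{-3/2}/\mu).
\]
On $\Gamma_+$ we put $\eta=\im k\asymp\mu^{1/2}$ and $n=\min(\eta,1/\eta)$. Let $\cP$ be the algebra of analytic functions on $\C_+$ with
\[
\|p\|_{\cP}=\sup|p|+\sum_{j=1}^3\sup\mu^{j-1/2}(1+\mu)|p^{(j)}|<\infty.
\]
It contains every analytic function on $D_1$ which is smooth in $1/z$ on $\bar D_1\cup\{\infty\}$.

Given a solution $u$, define
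\[
v=e^{-2i\beta x-i\omega t}u,\qquad\delta(t)=v(0,t)-\alpha,\qquad q(t)=iv_x(0,t)+2\alpha\delta(t).
\]
In terms of $v$ the Lax pair is $\psi_x=\mathsf U\psi$, $\psi_t=\mathsf V\psi$, where
\begin{gather*}
\mathsf U=\mat{-i(k+\beta)}{v}{\bar v}{i(k+\beta)},\\
\mathsf V=2(k-\beta)\mathsf U+\mat{-i(|v|^2-\alpha^2)}{iv_x}{-i\bar v_x}{i(|v|^2-\alpha^2)}.
\end{gather*}
For $\im k\ge0$, let $\psi$ be the Jost solution of the $x$-part, with $\psi\sim(0,1)^Te^{i(k+\beta)x}$ as $x\to\infty$. The Weyl function is $f(k,t)=\psi_1/\psi_2|_{x=0}$. We use the following standard facts for Schwartz class potentials \cite{FIS,FT}. The function $f$ is analytic in $\im k>0$, smooth up to $\R$, and satisfies $|f|<1$. It has an expansion $f\sim v(0,t)/(2ik)+\cdots$ in powers of $1/k$, which can be differentiated in $k$ and $t$. The line spanned by $(f,1)^T$ is transported by the $t$-part at $x=0$.

The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, area measure is $dA$, and $\mathcal Ch(z)=\frac1\pi\int\frac{h(z')}{z-z'}dA(z')$. Implicit constants may depend on $u$, but not on $x$, $t$ or the spectral variable.

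\section{Main Result}

Our only hypothesis is the following.

\begin{assumption}\label{ass}
The function $u\in C^\infty([0,\infty);\mathcal S([0,\infty)))$ solves \eqref{nls}, and $\delta(t)=e^{-i\omega t}u(0,t)-\alpha$ and each of its derivatives are $O(t^{-5})$ as $t\to\infty$.
\end{assumption}

\begin{theorem}\label{main}
Let $\alpha>0$ and $\omega<-3\alpha^2$, and let $u$ satisfy Assumption \ref{ass}.
\begin{enumerate}[(a)]
\item As $t\to\infty$, we have $u_x(0,t)=2i\alpha\beta e^{i\omega t}+O(t^{-3/2})$.

\item For $z>1$ the limit
\[
r(z)=\lim_{t\to\infty}e^{2i\Omega t}\,\frac{f+i/z}{1-if/z}
\]
exists. It is locally Lipschitz, satisfies $|r|<1$, and vanishes for $z\ge z_+$.

\item Let $0<c_0<4\beta-2\alpha$. Uniformly for $\zeta\in[0,c_0]$, as $t\to\infty$,
\begin{equation}\label{uas}
\begin{split}
u(x,t)={}&\alpha e^{2i\beta x+i\omega t}\,e^{-\frac1{\pi i}\int_{k_0}^{\kappa_+}\frac{\ln(1-|r|^2)}{X}dk}\\
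&\times\Big[1-\frac{i\sqrt\nu}{\ell\sqrt t}\big(e^{i\phi}+z_0^{-2}e^{-i\phi}\big)\Big]+O\Big(\frac{\ln t}t\Big).
\end{split}
\end{equation}
Moreover, for each $j\ge1$ and $\epsilon>0$,
\begin{equation}\label{deras}
\partial_x^jv=-\frac{i\alpha\sqrt\nu\,(2iX(k_0))^j}{d(0)\,\ell\sqrt t}\big((-1)^je^{i\phi}+z_0^{-2}e^{-i\phi}\big)+O(t^{-1+\epsilon}).
\end{equation}
Here $\nu=-\frac1{2\pi}\ln(1-|r(z_0)|^2)$, $\ell=\sqrt{2\partial_z^2\theta(z_0)}$, and
\begin{align*}
d(z)&=\exp\Big\{\frac1{2\pi i}\int_{z_0}^{z_+}\ln(1-|r(s)|^2)\Big(\frac1{s-z}+\frac1{s(1-sz)}\Big)ds\Big\},\\
d_0&=\lim_{z\uparrow z_0}(z_0-z)^{i\nu}d(z),\\
\phi&=-2t\theta(z_0)-\nu\ln(\ell^2t)-\frac\pi4+\arg r(z_0)+\arg\Gamma(i\nu)+\arg\frac{d(0)}{d_0^2}.
\end{align*}
The terms containing $\phi$ are zero if $r(z_0)=0$.

\item For each such $(\alpha,\omega)$ there is a solution with $u(0,t)\equiv\alpha e^{i\omega t}$ and compactly supported initial data for which the error in (a) is not $o(t^{-3/2})$.
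\end{enumerate}
\end{theorem}

\begin{remark}[Existence]\label{exist}
The Dirichlet problem has a unique global $H^2$ solution \cite{CB}. Suppose the initial datum is of Schwartz class, the Dirichlet datum is smooth, and the two are compatible to all orders at the corner. Then the usual persistence argument (differentiate in $t$, commute with powers of $x$) puts $u$ in the class of Assumption \ref{ass}. Thus the assumption is a condition on the data alone.
\end{remark}

\begin{remark}[Comparison with earlier work]
Formula \eqref{uas} has the same form, sector and error term as the expansion in \cite{F}, although the phase of $r$ is normalized differently. The conditions $|r|<1$ on $(E_2,\kappa_+]$ and $r(\kappa_+)=0$, which are assumed there, are proved here. For $u_x$ our error $O(t^{-1+\epsilon})$ is slightly larger than the error $O(t^{-1}\ln t)$ obtained in \cite{F} for the constructed solutions. We do not treat $x/t\ge4\beta-2\alpha$, nor the range $\omega\ge-3\alpha^2$, in which there is no plane wave sector.
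\end{remark}

Sections \ref{secenergy}--\ref{secdecay} deal with the Neumann value, and Sections \ref{secRH}--\ref{secas} with the asymptotics. The proof is completed in Section \ref{secproof}.

\section{An Energy Estimate}\label{secenergy}

\begin{lemma}\label{energy}
We have $q\in L^2(0,\infty)$, and $u$ is bounded.
\end{lemma}

\begin{proof}
Let $c$ solve $c_t+cc_x=0$ on the line, where $c(\cdot,0)$ increases from $4\beta-2\alpha$ to $4\beta+4\alpha$ and its derivative $\varphi(y)$ is a multiple of $(1+y^2)^{-2}$. Put $a=(4\alpha+4\beta-c)/6$, $R=a^2$ and $\upsilon=2(\alpha+\beta-a)$. Then
\[
R_t+2(R\upsilon)_x=0,\qquad\upsilon_t+2\upsilon\upsilon_x+2R_x=0,\qquad\upsilon_x=c_x/3>0.
\]
Since $4\beta-2\alpha>0$, the values of $\upsilon-2\beta$, $R-\alpha^2$ and their first two $x$-derivatives at $x=0$ are $O(t^{-3})$. Along $x=y+tc(y,0)$ we have
\[
c_x=\frac\varphi{1+t\varphi},\qquad c_{xx}=\frac{\varphi'}{(1+t\varphi)^3},\qquad|c_{xxx}|\lesssim\frac\varphi{(1+y^2)(1+t\varphi)^4}.
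\]
Using $dx=(1+t\varphi)dy$ and integrating first in $t$, we get
\begin{equation}\label{burgers}
\int_0^\infty\!\!\int_\R\Big(\frac{\upsilon_{xxx}^2}{\upsilon_x}+\upsilon_x|R_{xx}|\Big)dx\,dt<\infty.
\end{equation}

Let $\varrho=|u|^2$ and $j=\im(\bar uu_x)$. Equation \eqref{nls} gives $\varrho_t+2j_x=0$, $j_t+\Pi_x=0$ and $(|u_x|^2+\varrho^2)_t=2\re(\bar u_tu_x)_x$, where
\[
\Pi=2|u_x|^2+\varrho^2-\tfrac12\varrho_{xx}=|u_x|^2-\varrho^2-\im(\bar uu_t).
\]
For $\mathcal H=\int_0^\infty(|u_x-i\upsilon u|^2+(\varrho-R)^2)dx$ it follows that
\begin{align*}
\frac{d\mathcal H}{dt}={}&2\big[-\re(\bar u_tu_x)-\upsilon\Pi+(\upsilon^2-2R)j+R^2\upsilon\big]_{x=0}\\
&-\int_0^\infty\upsilon_x\big(4|u_x-i\upsilon u|^2+2(\varrho-R)^2-\varrho_{xx}\big)dx.
\end{align*}
As $\omega=-4\beta^2-2\alpha^2$, the first line equals $-4\beta|q|^2+O(t^{-3})(1+|q|^2)$. In the second line write $\varrho_{xx}=R_{xx}+(\varrho-R)_{xx}$ and integrate the last term by parts twice. The boundary terms are $O(t^{-3})(1+|q|)$, and
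\[
|\upsilon_{xxx}(\varrho-R)|\le\upsilon_x(\varrho-R)^2+\upsilon_{xxx}^2/\upsilon_x.
\]
By \eqref{burgers}, $d\mathcal H/dt+2\beta|q|^2$ is bounded above by an integrable function. Hence $q\in L^2$ and $\mathcal H$ is bounded. The resulting $L^2$ bounds on $\partial_x|u|$ and $|u|^2-R$ imply that $u$ is bounded.
\end{proof}

From now on $t$ is large. We set
\[
\qq(t)=|q(t)|+t^{-3},\qquad m(t)=\sup_{h>0}\frac1h\int_t^{t+h}\qq\,ds\ \ge\ \qq(t).
\]
The maximal inequality gives $\|m\|_{L^2(t,\infty)}\lesssim\|\qq\|_{L^2(t,\infty)}\to0$.

\section{Transformation of the Lax Pair}

\subsection{The Riccati equation}
Define
\[
\mathsf A=I+\frac1{2i(k-E_1)}\mat0\delta{-\bar\delta}0,\qquad S=I+\frac{\sigma_2}z,\qquad\mathsf Q=\mat0q{\bar q}0.
\]
Let $\mathsf V^b$ be the value of $\mathsf V$ for $v\equiv\alpha$, so that $\mathsf V^bS=-i\Omega S\sigma_3$. The substitution $\psi=\mathsf A\tilde\psi$ at $x=0$ cancels the terms of order $k\delta$ and gives
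\begin{equation}\label{tpart}
\tilde\psi_t=(\mathsf V^b+\mathsf Q+\mathsf R)\tilde\psi.
\end{equation}
Here $\mathsf R$ is rational in $k$ and diagonal at $k=\infty$; this is the reason for the term $2\alpha\delta$ in $q$. For $|k-E_1|\ge t^{-3}$,
\begin{equation}\label{Rest}
|\partial_t^j\mathsf R|\lesssim t^{-5}\Big(1+\sum_{i\le j}|q^{(i)}|\Big)\big(1+|k-E_1|^{-1}\big).
\end{equation}
The matrices $\mathsf A,S,\mathsf V^b,\mathsf Q,\mathsf R$ have the symmetry
\begin{equation}\label{sym}
Y(z)=\sigma_1\overline{Y(\bar z)}\sigma_1.
\end{equation}

Define $g(k,t)$ by requiring that $\mathsf AS(g,1)^T$ be parallel to $(f,1)^T$. If $\delta=0$, then $g=(f+i/z)/(1-if/z)$. Since $|f|<1$, for each $z_*>1$ the function $g$ is bounded on $\{|z|\ge z_*,\ \im z\ge0\}$, uniformly for large $t$. Moreover $|g|<1$ at the real points of this set. Each $\partial_t^jg$ lies in $\cP$ and is $O(k^{-2})$ at infinity. With $W=S^{-1}(\mathsf Q+\mathsf R)S$ and $w=W_{12}$, equation \eqref{tpart} becomes
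\begin{equation}\label{ric}
g_t=-2i\lambda g+w+F,\qquad F=(W_{11}-W_{22})g-W_{21}g^2,\qquad\lambda=\Omega(k).
\end{equation}
The main part of $w$ is
\[
w^0=p_1q+p_2\bar q,\qquad p_1=(1-z^{-2})^{-1},\qquad p_2=z^{-2}p_1.
\]
Indeed, $\|W\|_{\cP}\lesssim\qq$, $\|w-w^0\|_{\cP}\lesssim t^{-2}\qq$ and $w(\infty)=w^0(\infty)=q$. Thus \eqref{ric} shows that $g=q/(2i\lambda)+O(\lambda^{-3/2})$ at infinity. Since $g$ is bounded, it also gives
\begin{equation}\label{global}
g(\lambda,t)=-\int_t^\infty e^{2i\lambda(s-t)}(w+F)(\lambda,s)\,ds,\qquad\lambda\in\C_+.
\end{equation}

\subsection{Bounds on the curved boundary}
We write $y=|\im\lambda|$ until the end of Section \ref{secdecay}.

\begin{lemma}\label{curve}
There is a function $\eta_0(t)\to0$ with $\eta_0^2\lesssim m$ such that the following hold for large $t$.
\begin{enumerate}[(a)]
\item On $\bar D_1$ we have $|g|<1$ and $|g|+y|g'|\lesssim\min(1,m/y)$. Also $g(\lambda,t)\to0$ as $t\to\infty$ for each $\lambda\in\C_+$.
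\item On $\Gamma_+$ we have $|g|^2\le e(\eta,t)\,m/\eta^2$, where $e$ is bounded and $e(\eta,t)\to0$ as $t\to\infty$ for each $\eta>0$.
\item On $\Gamma_+$ we have $1-|g|^2\gtrsim\min(1,\eta/\eta_0)$ and $\mu|g'|\lesssim1-|g|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(t)=\|\qq\|_{L^2(t,\infty)}$. By \eqref{global}, $|g|\lesssim\min(m/y,a/\sqrt y)$. By Vitali's theorem, $g\to0$ locally uniformly in $\im k>0$.

Let $\lambda<\lambda_+$. The function $g$ continues across $\Gamma_+$ to a bounded analytic function on a disk about $\lambda$ of radius comparable to $\eta^2$. Apply the sub-mean value inequality to $\ln|g|$ on this disk, using the preceding bound on the upper semicircle. This gives
\[
|g(\lambda)|^2\lesssim\min(m/\eta^2,a/\eta)\,\sup_{\rm disk}|g|,
\]
which proves (b). Take $\eta_0=C\min(\sqrt m,a)$ with $C$ large. Then $|g|\le\frac12$ on $\Gamma_+$ for $\eta\ge\eta_0$, and there (c) follows from Cauchy's estimate.

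Now let $\eta\le\eta_0$. The M\"obius map $f\mapsto g$ is within $O(\eta)$ of its value at $k=\kappa_+$, which stays in a compact set of automorphisms of the unit disk. Hence
\[
1-|g|^2=\gamma\,(1-|f|^2)+O(\eta),\qquad\gamma\asymp1.
\]
In particular $1-|f|^2\gtrsim1$ at $\eta=\eta_0$. For the metric $|dk|/\im k$, the points of $\Gamma_+$ at heights $\eta$ and $\eta_0$ are at distance $\ln(\eta_0/\eta)+O(1)$. The Schwarz--Pick lemma for $f$ therefore gives
\[
1-|f|^2\gtrsim\eta/\eta_0,\qquad\eta|\partial_kf|\le1-|f|^2.
\]
As $\eta_0\to0$, the term $O(\eta)$ above is negligible, and (c) follows. Finally, (a) follows from the maximum principle and Cauchy's estimate.
\end{proof}

\section{Decay of the Neumann Value}\label{secdecay}

\subsection{Two functionals}
For real $\lambda$ we write \eqref{ric} as
\begin{equation}\label{ric2}
g_t=-2i\lambda g+w-\bar wg^2+i\vartheta g+\varepsilon g,
\end{equation}
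where $\vartheta=\im(W_{11}-W_{22})$ and $\varepsilon=\re(W_{11}-W_{22})+(\bar w-W_{21})g$. By \eqref{sym}, $\varepsilon=0$ for $\lambda\ge\lambda_+$, and $|\varepsilon|+\mu|\varepsilon'|\lesssim\qq n$ on $\Gamma_+$. Put $\rho=-\frac12\ln(1-|g|^2)$. Then
\[
\rho_t=\re(\bar wg)+\Phi,\qquad\Phi=\frac{|g|^2\re\varepsilon}{1-|g|^2}.
\]
By Lemma \ref{curve}(c), on $\Gamma_+$ we have
\begin{equation}\label{Phi}
|\Phi|\lesssim\frac{\qq\,n|g|^2}{1-|g|^2},\qquad\mu|\Phi'|\lesssim\frac{\qq\,n|g|}{1-|g|^2}.
\end{equation}
In particular $|\rho_t|\lesssim\qq$. Thus, for a fixed large $T$,
\begin{equation}\label{rhosup}
\sup_\lambda\rho\lesssim J(t):=\ln t+\int_T^t\qq\,ds.
\end{equation}
Since $m\ge t^{-3}$, we also have $\ln(2+1/m)\lesssim J$.

Let $L$ be analytic in $\C_+$ with $\re L=\rho$ on $\R$. Define
\[
\cE(t)=\int_\R\rho\,d\lambda,\qquad\cG(t)=\int_{\C_+}\Big(|L'|^2+\frac{|g'|^2}{1-|g|^2}\Big)dA.
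\]
Both are finite and continuously differentiable, because $g'$ and $g_t'$ are $O(\mu^{-1/2}(1+\mu)^{-3/2})$ locally uniformly in $t$.

We will use the following consequence of Green's formula, applied twice. If $p\in\cP$, and $h$ is analytic in $\C_+$ and continuous up to $\R$ with $h=h_1/\lambda+o(1/\lambda)$, then
\begin{equation}\label{green}
\mathrm{p.v.}\!\int_\R\bar ph\,d\lambda=-i\pi\overline{p(\infty)}h_1-4\int_{\C_+}\overline{p''}\,h\,y\,dA.
\end{equation}
Note that $p''\in L^1(dA)$. By density, \eqref{green} also holds with $h_1=0$ for $h$ in the Hardy space $H^1$.

\begin{lemma}\label{coercive}
For large $t$ we have $\int_t^\infty\qq^2ds\lesssim\cE(t)+t^{-5}$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, Lemma \ref{curve} and dominated convergence,
\[
\int|\Phi|\,d\lambda\lesssim\qq\Big(\eta_0^3+m\int_0^\infty e(\eta,t)\frac n\eta\,d\eta\Big)=o(m^2).
\]
Let $g^0(\lambda,t)=-\int_t^\infty e^{2i\lambda(s-t)}w^0ds$. By \eqref{global},
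\[
y|g-g^0|\lesssim m(t)\Big(t^{-2}+\sup_{s\ge t}|g(\lambda,s)|\Big).
\]
Hence \eqref{green} and dominated convergence give
\[
-\frac{d\cE}{dt}=\mathcal D+o(m^2),\qquad\mathcal D=\frac\pi2|q|^2+4\re\int\overline{(w^0)''}\,g^0y\,dA.
\]
If $q$ is any smooth function of compact support, then \eqref{green} shows that $\mathcal D=-\frac12\frac d{dt}\|g^0\|_{L^2(\R)}^2$. Therefore
\[
\int_t^\infty\mathcal D\,ds=\tfrac12\|g^0(\cdot,t)\|_{L^2(\R)}^2.
\]
By the maximal inequality both sides are continuous in $q\in L^2(t,\infty)$, so the identity holds for our $q$. Since $|p_2/p_1|\le z_+^{-2}<1$, Plancherel's theorem bounds the right side below by a multiple of $\int_t^\infty|q|^2$. As $\cE\ge0$, we obtain
\[
\int_t^\infty|q|^2ds\lesssim\cE(t)+o(1)\int_t^\infty\qq^2ds.\qedhere
\]
\end{proof}

\begin{lemma}\label{monotone}
For large $t$,
\[
\frac{d\cG}{dt}+\cE\lesssim\qq\sqrt{mJ}\,\big(\sqrt{\cG}+\sqrt J\big)+\qq^2J.
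\]
\end{lemma}

\begin{proof}
The first part of $\cG$ is a Dirichlet integral. The second is the integral of the pullback under $g$ of an area form, so its derivative is a flux through the boundary. Thus
\[
\frac{d\cG}{dt}=\int_\R\Big(2\rho_t\im L'+\frac{\im(\bar g_tg')}{1-|g|^2}\Big)d\lambda.
\]
Insert \eqref{ric2}, and use $\rho'=\re L'$ and $(g'+g^2\overline{g'})/(1-|g|^2)=g'+2g\rho'$. Integrating the term $(2\lambda-\vartheta)\rho'$ by parts, we get
\begin{equation}\label{Gid}
\begin{split}
\frac{d\cG}{dt}+2\cE={}&\int\vartheta'\rho\,d\lambda+\im\int\bar w(g'+2gL')\,d\lambda\\
&+\int\frac{\im(\bar\varepsilon\bar gg')}{1-|g|^2}\,d\lambda+2\int\Phi\im L'\,d\lambda.
\end{split}
\end{equation}
We estimate the four integrals in turn.

We have $|\vartheta'|\le C\qq\mu^{-1/2}$. Splitting at $\mu=C^2\qq^2$ and using \eqref{rhosup}, the first integral is at most $\cE+O(\qq^2J)$.

Since $\rho'\in L^{3/2}$, the function $g'+2gL'$ lies in $H^1$. By \eqref{green} and Lemma \ref{curve}(a), the second integral is bounded by a multiple of
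\[
\qq\int\mu^{-3/2}\min(1,m/y)\,dA+\qq\Big(\int\mu^{-3}\min(y,m)^2dA\Big)^{1/2}\sqrt{\cG}.
\]
This is $O(\qq\sqrt m(1+\sqrt{\cG}))$.

By Lemma \ref{curve}(b) and (c), the third integral is bounded by a multiple of
\[
\qq\int_0^\infty n\min(1,\sqrt m/\eta)\frac{d\eta}\eta\lesssim\qq\sqrt m\,J.
\]

For the fourth, extend $\Phi$ to $\C_+$ as $\Phi(\lambda_+-\mu)\arg(\lambda-\lambda_+)/\pi$. By \eqref{Phi}, the Dirichlet integral of the extension is bounded by a multiple of
\[
\qq^2\int_0^\infty\frac{n^2|g|^2}{(1-|g|^2)^2}\frac{d\eta}\eta.
\]
By Lemma \ref{curve}(b), the range $\eta\ge\eta_0$ contributes $O(\qq^2m\ln(2+1/m))$. For $\eta\le\eta_0$, Lemma \ref{curve}(c) and \eqref{rhosup} give $n/(1-|g|^2)\lesssim\min(\eta_0,\eta e^{CJ})$, so this range contributes $O(\qq^2\eta_0^2J)$. By Green's formula and the Cauchy--Schwarz inequality, the fourth integral is $O(\qq\sqrt{mJ\cG})$.
\end{proof}

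\begin{lemma}\label{moment}
We have $\int_1^\infty t\qq^2dt<\infty$. Consequently $\int_1^t\qq\,ds\lesssim\sqrt{\ln t}$.
\end{lemma}

\begin{proof}
Let $Z(t)=\sup_{[T,t]}\cG+\int_T^t\cE$. Integrating the last two lemmas gives
\begin{equation}\label{Z}
\begin{split}
\int_T^ts\qq^2ds&\lesssim1+Z(t)\\
&\lesssim1+\Big(\int_T^t\qq\sqrt{mJ}\Big)^2+\int_T^t\big(\qq\sqrt m+\qq^2\big)J.
\end{split}
\end{equation}
For any $T'\ge T$ we have $\int_{T'}^t\qq\sqrt m\le\|m\|_{L^2(T',\infty)}\sqrt{J(t)}$. Since $J$ increases to infinity, the right side of \eqref{Z} is $o(J(t)^2)$. By the Cauchy--Schwarz inequality, $J(t)-J(t/2)=o(J(t))$, and so $J(t)=t^{o(1)}$.

Now \eqref{Z} gives $\int_t^\infty m^2\lesssim\int_t^\infty\qq^2\le t^{-1+o(1)}$. H\"older's inequality yields $\int_t^{2t}\qq\sqrt m\le t^{-1/2+o(1)}$. Hence the right side of \eqref{Z} is bounded.
\end{proof}

\subsection{The linearized problem}
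We extend $p\in\cP$ continuously to the lower half-plane by the higher order reflection
\begin{equation}\label{ext}
p(\xi-iy)=6p(\xi+iy)-8p(\xi+2iy)+3p(\xi+3iy).
\end{equation}
Then $\db p$ is a multiple of a second difference of $p'$, so $|\db p|\lesssim\varpi\|p\|_{\cP}$, where $\varpi=y^2\mu^{-5/2}(1+\mu)^{-1}$. Integrating first in $\xi$, we find
\begin{equation}\label{K}
\int_{\C_-}\varpi e^{-2ys}dA\lesssim K(s):=s^{-1/2}(1+s)^{-1},\qquad s>0.
\end{equation}
Set $K(s)=0$ for $s<0$, and note that $K*K\lesssim K$. Liouville's theorem gives $p=p(\infty)+\mathcal C\db p$. Hence, for $\lambda\in\C_+$,
\begin{equation}\label{kernel}
p(\lambda)=p(\infty)+\int_0^\infty e^{2i\lambda s}\check p(s)\,ds,\qquad\check p(s)=-\frac{2i}\pi\int_{\C_-}e^{-2i\lambda s}\,\db p\,dA,
\end{equation}
and $|\check p|\lesssim K\|p\|_{\cP}$. In general, a check denotes the inverse of the transform $h\mapsto\int e^{2i\lambda s}h\,ds$.

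Let $\mathcal Lh=h+\check p_1*h+\check p_2*\bar h$. With $p^\dagger(\lambda)=\overline{p(-\bar\lambda)}$, this operator acts on the transform of $(h,\bar h)^T$ by the matrix $\big(\begin{smallmatrix}p_1&p_2\\p_2^\dagger&p_1^\dagger\end{smallmatrix}\big)$. Its determinant is bounded away from zero in $\C_+$, because $|p_2/p_1|\le z_+^{-2}$. The entries of its inverse obey the bounds defining $\cP$ with $\mu_*$ in place of $\mu$, and the argument for \eqref{kernel} applies to them. Therefore
\begin{equation}\label{Linv}
|\mathcal L^{\pm1}h|\le|h|+CK*|h|.
\end{equation}
Convolution with $K$ is bounded on $L^2([1,\infty),s^{3/2}ds)$, since
\[
\|s^{3/4}K*h\|_{L^2}\le\|K\|_{L^1}\|s^{3/4}h\|_{L^2}+\|s^{3/4}K\|_{L^2}\|h\|_{L^1}.
\]

\begin{lemma}\label{L1}
The function $q$ and all its derivatives are integrable and bounded.
\end{lemma}

\begin{proof}
For $h$ in the Hardy space $H^2$ and $t\ge1$, put
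\[
\|h\|_{(t)}=\|(t+s)^{3/4}\check h(s)\|_{L^2(0,\infty)}\asymp t^{3/4}\|h\|_{L^2(\R)}+\|h\|_{\dot H^{3/4}(\R)}.
\]
This norm dominates $\|h\|_{L^\infty}$. By \eqref{kernel}, $\cP\subset\dot H^{3/4}\cap L^\infty$. The product rule in this algebra and the boundedness of $g$ give $\|F(t)\|_{(t)}\lesssim\qq\|g(t)\|_{(t)}$.

By \eqref{ric},
\begin{gather*}
e^{2i\lambda t}g(t)=\int_T^te^{2i\lambda s}w^0ds+\Xi,\\
\Xi=e^{2i\lambda T}g(T)+\int_T^te^{2i\lambda s}(w-w^0+F)\,ds.
\end{gather*}
Take inverse transforms. The first term on the right becomes $\mathcal L(q1_{[T,t]})$, and the left side vanishes on $[T,t]$. Hence $q=-\mathcal L^{-1}\check\Xi$ on $[T,t]$. By \eqref{Linv},
\begin{align*}
\|s^{3/4}q\|_{L^2(T,t)}+\|g(t)\|_{(t)}&\lesssim\|s^{3/4}\check\Xi\|_{L^2}\\
&\lesssim\|g(T)\|_{(T)}+C_\delta+\int_T^t\qq\,\|g(s)\|_{(s)}ds.
\end{align*}
The constant $C_\delta$ accounts for $w-w^0$, which contributes $O(K*(s^{-2}\qq1_{s\ge T}))$ to $\check\Xi$. Gronwall's inequality gives
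\begin{equation}\label{gron}
\|s^{3/4}q\|_{L^2(T,t)}+\|g(t)\|_{(t)}\le C\big(\|g(T)\|_{(T)}+C_\delta\big)e^{C\int_T^t\qq}.
\end{equation}
By Lemma \ref{moment} the right side is $t^{o(1)}$. Thus $\int_{t/2}^t|q|\le t^{-1/4+o(1)}$, so $q\in L^1$ and \eqref{gron} is bounded.

We show by induction that the left side of \eqref{gron} remains bounded when $q,g$ are replaced by $q^{(j)},\partial_t^jg$. Differentiate \eqref{ric} $j$ times and repeat the argument. By \eqref{Rest} and the induction hypothesis,
\[
\|\partial_t^jF\|_{(t)}\lesssim|q^{(j)}|+\qq\|\partial_t^jg\|_{(t)}+\text{an integrable function}.
\]
The terms with $q^{(j)}$ here and in $\partial_t^j(w-w^0)$ contribute at most $CT^{-1/4}\|s^{3/4}q^{(j)}\|_{L^2(T,t)}$, with $C$ independent of $T$. They are absorbed if $T$ is large, and Gronwall's inequality completes the induction. Hence every $q^{(j)}$ is integrable, and so every $q^{(j)}$ is bounded.
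\end{proof}

\subsection{Pointwise decay}

\begin{lemma}\label{decay}
For large $t$ we have $|q(t)|\lesssim t^{-3/2}$, and
\begin{align}
|g(\lambda,t)|&\lesssim b(\mu,t),&&\im\lambda\ge0,\label{gb}\\
\Big|\int_t^\infty e^{2i\lambda s}q(s)\,ds\Big|&\lesssim b(\mu_*(\lambda),t),&&\lambda\in\R.\label{osc}
\end{align}
\end{lemma}

\begin{proof}
Choose $T$ so that $\epsilon=\int_T^\infty\qq$ is small. Then $T^{-2}\le2\epsilon$, and $|g(\cdot,T)|\lesssim\epsilon$ by \eqref{global}. Extend $W(\cdot,t)$ and $g(\cdot,T)$ by \eqref{ext}. For $\lambda\in\C_-$ and $t\ge T$, define $g$ by solving \eqref{ric}. The extension is continuous in $\C$ and satisfies $|g|\lesssim\epsilon$. Applying $\db$ to \eqref{ric} gives
\[
(\db g)_t=(-2i\lambda+O(\qq))\,\db g+\db w^0+O(\epsilon\qq\varpi).
\]
Consequently
\begin{equation}\label{dbarg}
\db g(t)=O\big(C_T\varpi e^{-2y(t-T)}\big)+\int_T^te^{-2i\lambda(t-s)}\big(\db w^0+O(\epsilon\qq\varpi)\big)ds,
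\end{equation}
where only $C_T$ depends on $T$. By \eqref{K}, $\db g$ is integrable for $t>T$. Liouville's theorem gives $g=\mathcal C\db g$, and letting $\lambda\to i\infty$ we find $q=\frac{2i}\pi\int\db g\,dA$.

Regard $q$ and $\qq$ as zero for $t<T$. Integrating \eqref{dbarg} and using \eqref{kernel}, we get
\[
|\mathcal Lq|\le C_TK(t-T)+C\epsilon K*\qq.
\]
By \eqref{Linv}, a bound of the same form holds for $\qq$. If $\epsilon$ is small, iteration yields $\qq\lesssim K(t-T)$. This is the first claim.

Now \eqref{global} gives $|g|\lesssim t^{-1/2}$ in $\bar\C_+$, and \eqref{dbarg} gives $|\db g|\lesssim\varpi(e^{-yt}+t^{-3/2}/y)$ for $t\ge2T$. If $\lambda\in\bar\C_+$ and $\lambda'\in\C_-$, then $|\lambda-\lambda_+|/|\lambda-\lambda'|\le2\mu(\lambda')/y(\lambda')$. Hence
\[
|\lambda-\lambda_+||g(\lambda,t)|\lesssim\int_{\C_-}\frac\mu y\,\varpi\Big(e^{-yt}+\frac{t^{-3/2}}y\Big)dA\lesssim t^{-3/2},
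\]
which proves \eqref{gb}.

For real $\lambda$, the term $F$ in \eqref{global} contributes $O(b(\mu,t))$. The term $w-w^0$ contributes $O(t^{-4}/(1+|\lambda|))$, by \eqref{Rest} and an integration by parts. So the integral $\hat q(\lambda)$ in \eqref{osc} satisfies
\[
p_1(\lambda)\hat q(\lambda)+p_2(\lambda)\overline{\hat q(-\lambda)}=O(b(\mu,t)).
\]
Combining this with the same relation at $-\lambda$ gives \eqref{osc}.
\end{proof}

\section{Transformation of the Riemann--Hilbert Problem}\label{secRH}

From now on $z=\xi+iy$, and $g$ again denotes the function defined by $f$. Fix $c_1\in(c_0,4\beta-2\alpha)$. Let $\Sigma$ be the union of $(-\infty,-1]$ and the upper unit semicircle, and let
\[
\mathcal N=\{|z|\ge1,\ y\ge0,\ \operatorname{dist}(z,\Sigma)\le2\epsilon_1\}.
\]
By \eqref{imOmega} we may choose $\epsilon_1>0$ so small that $\im\Omega\le-c_1\im X$ on $\mathcal N$, and that $z_0>1+2\epsilon_1$ for all $\zeta\in[0,c_0]$. Put $\tau=\epsilon_2t$, where $\epsilon_2>0$ satisfies $(1-\epsilon_2)c_1>c_0$.

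\subsection{The reflection coefficient}

\begin{lemma}\label{refl}
Part (b) of Theorem \ref{main} holds. For $\xi\ge1+\epsilon_1/2$ and $0\le y\le2/t$,
\begin{equation}\label{gr}
|g(z,t)-r(\xi)e^{-2i\Omega(z)t}|\lesssim b((\xi-z_+)^2,t)+t^{-1}1_{\xi\le z(\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $r_s=e^{2i\Omega s}g(z,s)$ satisfies
\begin{equation}\label{rs}
\partial_sr_s=e^{2i\Omega s}W_{12}+(W_{11}-W_{22})r_s-e^{-2i\Omega s}W_{21}r_s^2.
\end{equation}
For real $z>1$, both $\partial_sr_s$ and $\partial_s\ln(1-|r_s|^2)$ are $O(s^{-3/2})$. So the limit $r$ exists and $|r|<1$. It agrees with the limit in the theorem because $\mathsf A\to I$. By \eqref{gb}, $r=0$ on $[z_+,\infty)$, and \eqref{gr} holds for $\xi\ge z(\beta)$.

Let $\xi\le z(\beta)$. Then $\Omega(\xi)\in[\lambda_+,0]$, so $\mu_*=\mu_*(\Omega(\xi))\asymp(\xi-z_+)^2$. Up to $O(s^{-5})$, the entries of $W$ are linear combinations of $q$ and $\bar q$. Integrate \eqref{rs} by parts, using \eqref{osc} at $\lambda=0$ and $\lambda=\pm\Omega(\xi)$. This gives $|r_t(\xi)-r(\xi)|\lesssim b(\mu_*,t)$.

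It remains to bound $\partial_zr_t$ for $y\le2/t$. For $s\le t$, the function $\partial_zr_s$ solves a linear equation with coefficient $O(s^{-3/2})$ and source
\[
2is\,\partial_z\Omega\,\big(e^{2i\Omega s}W_{12}+e^{-2i\Omega s}W_{21}r_s^2\big)+O(s^{-3/2}).
\]
The integrating factor, $r_s$ and $e^{\pm2i(\Omega(z)-\Omega(\xi))s}$ are bounded, and their $s$-derivatives are $O(1/s)$. Another integration by parts with \eqref{osc} gives
\begin{align*}
|\partial_zr_t|&\lesssim1+|\partial_z\Omega|\Big(tb(\mu_*,t)+\int_1^tb(\mu_*,s)\,ds\Big)\\
&\lesssim1+(\mu_*^{1/2}+t^{-1})\min(\mu_*^{-1/2},t^{1/2})\lesssim1.
\end{align*}
This proves \eqref{gr}. As $\epsilon_1$ may be arbitrarily small, it also shows that $r$ is locally Lipschitz.
\end{proof}

\subsection{The remainder near the branch cut}
For $z\in\mathcal N$ with $y\ge1/t$, let $g_r(z)$ be the value at time $t$ of the solution of \eqref{ric} which vanishes at time $\tau$. It plays the role of the remainder in an analytic approximation.

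\begin{lemma}\label{rem}
The function $g_r$ is analytic, purely imaginary on $|z|=1$, and
\begin{equation}\label{grem}
|g_r|\lesssim(1+|X|^{-1})\,b(\mu_*(\re\Omega),t).
\end{equation}
If also $|z|\ge1+\epsilon_1$, then for some $c>0$,
\begin{equation}\label{gdiff}
|(g-g_r)e^{-2iXx}|\lesssim|z|^{-2}e^{-cty}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\im\Omega\le0$. Integrating by parts against the monotone factor $e^{2(s-s')\im\Omega}$, we get from \eqref{osc} that
\begin{equation}\label{osc2}
\int_\tau^se^{-2i\Omega(s-s')}\mathsf Q(s')\,ds'=O\big(b(\mu_*(\re\Omega),\tau)\big),\qquad s\ge\tau.
\end{equation}
Away from $z=\pm1$, the same integral of $\mathsf R$ is $O(\tau^{-4}/(1+|\Omega|))$, and $\int_\tau^t|W|\lesssim t^{-1/2}$. So \eqref{grem} follows there from Gronwall's inequality.

Near $z=\pm1$ we have $\mu_*\asymp1$, $|\Omega|\asymp|X|\gtrsim1/t$ and $S^{-1}=O(1/|X|)$. Moreover $\mathsf R=O(t^{-3})$ on $[\tau,t]$, by \eqref{Rest}. Put $\mathsf Q_1(s)=-\int_s^\infty\mathsf Q$, which is $O(s^{-3/2})$ by \eqref{osc}. The substitution $\tilde\psi=(I+\mathsf Q_1)S\hat\psi$ turns \eqref{tpart} into
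\[
\hat\psi_s=(-i\Omega\sigma_3+\hat W)\hat\psi,\qquad\hat W=-i\Omega[\sigma_3,S^{-1}\mathsf Q_1S]+O(t^{-3}/|X|).
\]
Since $\Omega S^{-1}$ is bounded, $\hat W=O(t^{-3/2})$. One integration by parts and \eqref{osc2} give
\[
\int_\tau^se^{-2i\Omega(s-s')}\hat W\,ds'=O(t^{-3/2}/|X|).
\]
Also $S^{-1}\mathsf Q_1S=O(t^{-3/2}/|X|)$, which is small. Hence $\hat\psi_1/\hat\psi_2$ is $O(t^{-3/2}/|X|)$ at time $\tau$, and by Gronwall's inequality also at time $t$. Undoing the substitution proves \eqref{grem}.

On $|z|=1$ the parameter $k$ is real, so \eqref{tpart} preserves the condition $|\tilde\psi_1|=|\tilde\psi_2|$. For $\tilde\psi=S(g_r,1)^T$ this condition is equivalent to $\re g_r=0$, and it holds at time $\tau$.

Finally let $|z|\ge1+\epsilon_1$. Applying the first argument to $g$, from a fixed initial time, gives $|g(z,\tau)|\lesssim|z|^{-2}$. The difference of two bounded solutions of \eqref{ric} solves a linear equation with coefficient $-2i\Omega+O(\qq)$. Thus $|g-g_r|\lesssim|z|^{-2}e^{2(t-\tau)\im\Omega}$. Now \eqref{gdiff} follows from the choice of $c_1$ and $\epsilon_2$.
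\end{proof}

\subsection{The transformed problem}
Fix $(x,t)$. Let $\mathcal T(k)$ be the transfer matrix of the $x$-part from $0$ to $x$; it is entire. Multiply $\mathsf A-I$ by a smooth function of $t^2|k-E_1|$ which vanishes near $0$ and equals $1$ for $|z+1|\ge1/t$. Call the resulting matrix $\tilde{\mathsf A}$. Then $M_0=\mathcal T\tilde{\mathsf A}Se^{iXx\sigma_3}$ satisfies \eqref{sym} and
\begin{equation}\label{sym2}
M_0(1/z)=zM_0(z)\sigma_2.
\end{equation}

Let $\chi_1$ be a smooth function of $ty$, equal to $0$ for $ty\le1$ and to $1$ for $ty\ge2$. Let $\chi_2$ be a real cutoff with bounded gradient, supported in $\mathcal N$ and equal to $1$ within distance $\epsilon_1$ of $\Sigma$. For $|z|\ge1$ and $y\ge0$ define
\begin{gather*}
\hat g=\chi_1\big(\chi_2g_r+(1-\chi_2)g\big)+(1-\chi_1)(1-\chi_2)r(\xi)e^{-2i\Omega t},\\
M=M_0\mat1{\hat ge^{-2iXx}}01.
\end{gather*}
Extend $M$ to $y<0$ by \eqref{sym}, and to $|z|<1$ by \eqref{sym2}. In the upper half-plane this amounts to setting $\hat g(z)=-\overline{\hat g(1/\bar z)}$. By Lemma \ref{rem}, $M$ therefore has no jump across the unit circle. For real $|z|\ge1$,
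\begin{equation}\label{jump}
M_+=M_-\mat1{\tilde re^{-2it\theta}}{-\bar{\tilde r}e^{2it\theta}}{1-|\tilde r|^2},\qquad\tilde r=(1-\chi_2)r,
\end{equation}
where $\tilde r$ is Lipschitz and supported in $[1+\epsilon_1,z_+]$.

Where $\hat g=g$, the second column of $M$ is a multiple of the Jost solution. The standard large $k$ asymptotics of $\mathcal T$ and $\psi$ show that $M$ is bounded near infinity, and that
\begin{equation}\label{recover}
M\to I,\qquad i\alpha zM_{12}\to v(x,t),\qquad z\to i\infty.
\end{equation}

We measure the failure of analyticity in the norms
\[
\|B\|_1=\int_{|z|>1}|B|\,dA,\qquad\|B\|_{\mathcal C}=\sup_{z'}\int_{|z|>1}\frac{|B(z)|}{|z-z'|}\,dA(z).
\]

\begin{lemma}\label{BM}
Off the real axis $\db M=MB_M$, where $\|B_M\|_1\lesssim t^{-1}$ and $\|B_M\|_{\mathcal C}\lesssim t^{-1/2}\ln t$.
\end{lemma}

\begin{proof}
The cutoff in $\tilde{\mathsf A}$ contributes $O(t^{-1})$ on a set where $|z+1|\asymp1/t$ and $\hat g=0$. Elsewhere in $y>0$, the only nonzero entry of $B_M$ is $e^{-2iXx}\db\hat g$, and
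\begin{align*}
\db\hat g={}&\db\chi_1\big(\chi_2g_r+(1-\chi_2)(g-re^{-2i\Omega t})\big)\\
&+\chi_1\db\chi_2\,(g_r-g)+(1-\chi_1)e^{-2i\Omega t}\,\db\big((1-\chi_2)r\big).
\end{align*}
The first line is supported in $1/t\le y\le2/t$, where $e^{-2iXx}$ is bounded and $|\db\chi_1|\lesssim t$. By \eqref{gr} and \eqref{grem}, the bracket in it is $O(t^{-1/2})$, and its $L^1$ norm on each horizontal line is $O(t^{-1})$. By \eqref{gdiff}, the second line contributes $O(|z|^{-2}e^{-cty})$ to $B_M$. Both bounds follow.
\end{proof}

\section{Parametrix}

\subsection{Model problem on the cross}
We use the parabolic cylinder solution of Its \cite{I}, in the form given in \cite[Theorem B.1]{L2} and \cite[Lemma 5.1]{F}.

\begin{lemma}\label{cross}
Let $|a|<1$ and $\nu=-\frac1{2\pi}\ln(1-|a|^2)$, and put $\mathsf e=\varsigma^{-2i\nu}e^{i\varsigma^2/2}$. On the outward oriented rays $\arg\varsigma=\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$, consider the respective jump matrices
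\[
\mat10{-a\mathsf e}1,\quad\mat1{\frac{-\bar a\mathsf e^{-1}}{1-|a|^2}}01,\quad\mat10{\frac{a\mathsf e}{1-|a|^2}}1,\quad\mat1{\bar a\mathsf e^{-1}}01.
\]
The corresponding RH problem has a bounded solution $m^X$ of determinant one, with
\begin{gather*}
m^X=I-\frac1\varsigma\mat0{\beta^X}{\overline{\beta^X}}0+O(\varsigma^{-2}),\\
\beta^X=\sqrt\nu\,e^{i(-\frac\pi4-\arg a+\arg\Gamma(i\nu))}.
\end{gather*}
The bounds are uniform for $a$ in compact subsets of the unit disk.
\end{lemma}

\subsection{Parametrix near the critical point}
Define $\varsigma$ by $\varsigma^2=4t(\theta-\theta(z_0))$ and $\varsigma\sim\ell\sqrt t(z-z_0)$. It is univalent in a neighbourhood $\mathcal O\subset\{|z|>1\}$ of $[1+\epsilon_1,z_+]$, which can be chosen independently of $\zeta$ and $t$. Let $\chi_3\in C_c^\infty(\mathcal O)$ equal $1$ near this interval. Let $\chi_4$ be a smooth function of $\arg\varsigma\in[0,\pi]$, equal to $1$ near $0$ and $\pi$, and to $0$ on $[\frac\pi4,\frac{3\pi}4]$.

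Since $r$ is Lipschitz and vanishes at $z_+$, the functions $d^{\pm1}$ are uniformly bounded, and near $z_0$
\begin{equation}\label{dloc}
d(z)=d_0(z_0-z)^{-i\nu}\big(1+O(|z-z_0|\,|\ln|z-z_0||)\big).
\end{equation}
Moreover $|d_0|=|d(0)|=1$, $d(z)d(1/z)=d(0)$, and $d_+=d_-(1-|r|^2)$ on $(z_0,\infty)$. For $y>0$ put
\[
\cR=\begin{cases}
\mat10{-\chi_4d^2\frac{\overline{\tilde r(\xi)}}{1-|\tilde r(\xi)|^2}e^{2it\theta}}1,&\re\varsigma>0,\\[4mm]
\mat1{\chi_4d^{-2}\tilde r(\xi)e^{-2it\theta}}01,&\re\varsigma<0,
\end{cases}
\]
and extend $\cR$ by \eqref{sym}. Direct multiplication shows that $\cR d^{-\sigma_3}$ has the jump \eqref{jump}.

Let $\cR_0$ be obtained from $\cR$ by replacing $\tilde r(\xi)$ with $r(z_0)$, and $d$ with $d_0(-\varsigma/(\ell\sqrt t))^{-i\nu}$. Let $\cR_1$ be obtained from $\cR_0$ by replacing $\chi_4$ with the indicator function of $[0,\frac\pi4)\cup(\frac{3\pi}4,\pi]$. With $a=\overline{r(z_0)}$ in Lemma \ref{cross}, define
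\[
H=\Lambda^{\sigma_3}m^X(\varsigma)\Lambda^{-\sigma_3}\cR_1\cR_0^{-1},\qquad\Lambda^{-2}=d_0^2e^{2it\theta(z_0)}(\ell^2t)^{i\nu}.
\]
The factor $\cR_1$ cancels the jumps of $m^X$, so $H$ is bounded and continuous off $z_0$. For $|z|\ge1$ our parametrix is
\[
P=\big(I+\chi_3(H\cR-I)\big)d^{-\sigma_3}.
\]
We also put
\[
\bb=\frac{\Lambda^2\beta^X}{\ell\sqrt t}=\frac{\sqrt\nu\,e^{i\phi}}{d(0)\ell\sqrt t},\qquad B_0=-\mat0\bb{\bar\bb}0,\qquad h=\frac{\ell\sqrt t}\varsigma B_0.
\]
Thus $h$ is meromorphic in $\mathcal O$, with residue $B_0$ at $z_0$.

\begin{lemma}\label{BP}
For large $t$, the matrices $P^{\pm1}$ are uniformly bounded, $P$ has the jump \eqref{jump}, and $(\db P)P^{-1}=h\,\db\chi_3+B_P$, where
\[
\|B_P\|_1\lesssim t^{-1}\ln t,\qquad\|B_P\|_{\mathcal C}\lesssim t^{-1/2}\ln t.
\]
\end{lemma}

\begin{proof}
On the part of $\mathcal O$ where $\chi_3\ne1$, either $\tilde r(\xi)=0$ or $y$ is bounded away from zero. There $H\cR=I+h+O(t^{-1})$, and $H\cR$ has no jump. This proves the first two claims and accounts for the term $h\,\db\chi_3$. Next,
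\[
\db(H\cR)(H\cR)^{-1}=H(\db\cR-\db\cR_0)H^{-1}.
\]
By \eqref{dloc} and the Lipschitz continuity of $\tilde r$,
\[
|\db\cR-\db\cR_0|\lesssim e^{-ct|y||z-z_0|}+\big(1+|\ln|z-z_0||\big)e^{-ct|z-z_0|^2}.
\]
Integration over $\mathcal O$ gives the stated bounds.
\end{proof}

\section{Asymptotic Analysis}\label{secas}

Let $\Theta=\sigma_2d(0)^{\sigma_3}$, so that $\Theta^2=I$. Put $E=MP^{-1}$ for $|z|\ge1$, and $E(z)=z^{-1}E(1/z)\Theta$ for $0<|z|<1$. Near the unit circle both expressions equal $Md^{\sigma_3}$. Hence $E$ has no jumps and is locally bounded in $\C\setminus\{0\}$. It satisfies $\db E=EB$, where
\[
B=-h\,\db\chi_3-B_P+PB_MP^{-1},\qquad|z|>1.
\]
For $|z|<1$, the form $B\,d\bar z$ is the pullback of $\Theta B\Theta\,d\bar z$ under $z\mapsto1/z$. By this change of variables and Lemmas \ref{BM} and \ref{BP},
\[
\sup_{z'}\int_\C\frac{|B|\,dA}{|z-z'|}\lesssim\frac{\ln t}{\sqrt t},\qquad\int_\C\Big(1+\frac1{|z|}\Big)|B|\,dA\lesssim\frac1{\sqrt t}.
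\]
The second integral is $O(t^{-1}\ln t)$ if the term $-h\,\db\chi_3$ and its reflection are omitted.

For large $t$, the equation $N=I+\mathcal C(NB)$ can therefore be solved in $L^\infty$ by a Neumann series, and $\|N-I\|_{L^\infty}\lesssim t^{-1/2}\ln t$. Near $0$ and $\infty$, the function $B$ vanishes in a cone around the imaginary axis. Along this axis $N$ thus has a limit $N(0)$ at $0$, and $z(N-I)\to N_1=\frac1\pi\int NB\,dA$ at infinity.

In $N_1$ and $N(0)$ we may replace $NB$ by $-h\,\db\chi_3$ and its reflection, with an error $O(t^{-1}\ln t)$. These two terms are off-diagonal, and by Stokes' theorem their integrals are residues. The residue of $h(1/z)$ at $1/z_0$ is $-z_0^{-2}B_0$. Hence
\begin{equation}\label{N1}
\begin{split}
N_1&=B_0-z_0^{-2}\Theta B_0\Theta+O(t^{-1}\ln t),\\
(N(0)^{-1})_{22}&=1+O(t^{-1}\ln t).
\end{split}
\end{equation}

The matrix $EN^{-1}$ is analytic in $\C\setminus\{0\}$, bounded at infinity, and $O(1/z)$ at $0$. Along the imaginary axis, $E\to I$ at infinity and $zE\to\Theta$ at $0$. Liouville's theorem gives
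\[
E=\big(I+z^{-1}\Theta N(0)^{-1}\big)N.
\]
As $P$ is diagonal near infinity, \eqref{recover} and \eqref{N1} yield
\begin{equation}\label{vfinal}
\begin{split}
v(x,t)&=i\alpha\big(\Theta N(0)^{-1}+N_1\big)_{12}\\
&=\frac\alpha{d(0)}-i\alpha\Big(\bb+\frac{\bar\bb}{z_0^2d(0)^2}\Big)+O\Big(\frac{\ln t}t\Big),
\end{split}
\end{equation}
uniformly for $\zeta\in[0,c_0]$.

\section{Proof of the Main Result}\label{secproof}

\subsection{Asymptotics of $u$}
Parts (a) and (b) of Theorem \ref{main} are contained in Lemmas \ref{decay} and \ref{refl}. Since $dz/z=dk/X$, we have
\[
d(0)=\exp\Big(\frac1{\pi i}\int_{k_0}^{\kappa_+}\frac{\ln(1-|r|^2)}X\,dk\Big).
\]
So \eqref{vfinal} is \eqref{uas}.

\subsection{Asymptotics of the derivatives}
By Lemma \ref{L1} and \eqref{nls}, every $\partial_x^ju(0,t)$ is bounded. Hence the integral of each local conserved density of \eqref{nls} is $O(t)$.

For each $l$ there is such a density equal to $|\partial_x^lu|^2$ plus monomials of degree at least four. These contain at most $2l-2$ derivatives in total and, modulo total derivatives, at most $l-1$ on each factor \cite{FT}. As $u$ is bounded, the Gagliardo--Nirenberg inequality bounds their integrals by $C\|u\|_{H^{l-1}}^2$. By induction, $\|u(t)\|_{H^l}\le C_l\sqrt t$ for all $l$.

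Fix $(x,t)$, and apply \eqref{vfinal} on $[x,x+1]$ with a slightly larger $c_0$. On this interval $d(0)$ and $z_0$ vary by $O(t^{-1})$, and $\bb e^{2it\theta(z_0)}$ varies by $O(t^{-3/2}\ln t)$. The function $t\theta(z_0)$ has first $x$-derivative $X(k_0)$ and second derivative $O(t^{-1})$. Thus, with all coefficients evaluated at $(x,t)$, the function
\[
v(x+s,t)-\frac\alpha{d(0)}+i\alpha\Big(\bb e^{-2iX(k_0)s}+\frac{\bar\bb e^{2iX(k_0)s}}{z_0^2d(0)^2}\Big)
\]
is $O(t^{-1}\ln t)$ for $s\in[0,1]$. Each of its $s$-derivatives is $O(\sqrt t)$. Interpolation with a derivative of high order shows that the $j$th one is $O(t^{-1+\epsilon})$. This is \eqref{deras}, and part (c) is proved.

\subsection{Optimality of the rate}
Let $\delta\equiv0$, and translate time so that the initial time is $1$. Then $\mathsf R=0$. The estimate \eqref{gron} holds with $T=1$, $C_\delta=0$ and $|q|$ in place of $\qq$, with constants depending only on $\alpha$ and $\beta$. By continuity in $t$, if $\|g(1)\|_{(1)}$ is small, then $\int_1^\infty|q|\le C\|g(1)\|_{(1)}$.

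Suppose in addition that $q=o(t^{-3/2})$. Compare \eqref{rs} at $k=\kappa_+$ and at $k=\kappa_++\eta$, where $\eta>0$. Both solutions vanish at $s=\infty$, and the values of $\Omega$ differ by $O(\eta^2)$. By Gronwall's inequality, their difference at $s=1$ is at most
\[
C\int_1^\infty\big(\eta+\min(1,\eta^2s)\big)|q|\,ds=C\eta\int_1^\infty|q|\,ds+o(\eta).
\]
Therefore
\begin{equation}\label{contra}
|\partial_kg(\kappa_+,1)|\le C\|g(1)\|_{(1)},\qquad C=C(\alpha,\beta).
\end{equation}
We construct initial data for which $\|g(1)\|_{(1)}$ is small and \eqref{contra} fails.

The norm $\|g\|_*=\sup_{\partial D_1}|z|^2(|g|+|\partial_kg|)$ dominates the $W^{1,8/5}(\R)$ norm in the variable $\lambda$, and hence the $H^{7/8}(\R)$ norm. First take the nondecaying profile $v=\alpha+\epsilon\varphi(x-x_1)$, with $\varphi\in C_c^\infty(0,\infty)$. Define $g$ by solving the Riccati equation of the $x$-part backwards, starting from $g=0$ to the right of the support. At $x=0$ this gives, in the norm $\|\cdot\|_*$ and for fixed $x_1$,
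\[
g=\epsilon e^{2iXx_1}G+O(\epsilon^2),\qquad G=-\int e^{2iXx}(p_1\varphi+p_2\bar\varphi)\,dx.
\]
Choose $\varphi$ with $G(\kappa_+)\ne0$. For large $x_1$ we have $|\partial_k(e^{2iXx_1}G)|\gtrsim x_1$ at $\kappa_+$. On the other hand, interpolation between $L^2$ and $H^{7/8}$ gives $\|e^{2iXx_1}G\|_{(1)}\lesssim x_1^{6/7}$. So if $x_1$ is large, and then $\epsilon$ is small, $\|g\|_{(1)}$ is small and \eqref{contra} fails.

It remains to cut off the profile. Multiply it by $\chi(x/x_2)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[0,1]$. For $x\ge x_2$ the ratio $f=\psi_1/\psi_2$ solves
\[
f_x=-2i(k+\beta)f+\alpha\chi\,(1-f^2).
\]
Let $k$ be within $1/x_2$ of $\bar D_1$. The linearization at the equilibrium of smaller modulus is $-2i\tilde X$, where $\tilde X=\sqrt{(k+\beta)^2-\alpha^2\chi^2}$ satisfies $|\tilde X|\gtrsim|z|$ and $\im\tilde X\ge-C/x_2$.

For every $l$, the WKB expansion therefore gives an approximate solution with residual $O((x_2|z|)^{-l})$. It vanishes beyond the support of $\chi$ and equals $-i/z$ at $x=x_2$. The backward linearized flow is bounded over distances $O(x_2)$, so $g=O(x_2(x_2|z|)^{-l})$ at $x=x_2$. By Cauchy's estimate, the change in $g$ at $x=0$ tends to zero in $\|\cdot\|_*$ as $x_2\to\infty$.

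The resulting datum has compact support. It equals the plane wave near $x=0$, so it is compatible to all orders with $\alpha e^{i\omega t}$. By Remark \ref{exist} it generates a solution satisfying Assumption \ref{ass}, and for this solution $q\ne o(t^{-3/2})$. This proves part (d) and completes the proof of Theorem \ref{main}.\qed

\end{document}
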